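# Torelli groups of the known hyperkähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kreck and Su showed that the Torelli group of a hyperkähler fourfold is finite for type $K3^{[2]}$ and infinite for type $\mathrm{Kum}_2$. We show that it is infinite for every other known type of dimension at least four: $K3^{[n]}$ and $\mathrm{Kum}_n$ for all $n\ge3$, OG6 and OG10. We also prove an infiniteness theorem for Kähler manifolds with odd cohomology, and a finiteness theorem in every even dimension at least six. Together these characterize finiteness for all hyperkähler fourfolds, and for all hyperkähler sixfolds with $b_2\geq 4$.

## 1. Introduction

The *Torelli group* $\mathcal T(X)$ of a closed oriented manifold $X$ is the subgroup of $\pi_0\mathrm{Diff}^+(X)$ acting trivially on $H^*(X;\mathbb Z)$. Let $\mathcal T^h(X)$ be its image in the group of homotopy classes of self-equivalences. If $X$ is simply connected of dimension at least 5, both groups are polycyclic-by-finite (§2.1). We write $\operatorname{rk}$ for the Hirsch length, which vanishes exactly for finite groups.

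"Hyperkähler" means compact irreducible holomorphic symplectic. The known deformation types of complex dimension at least 4 are $K3^{[n]}$ and $\mathrm{Kum}_n$ ($n\ge2$), OG6 and OG10.

### Previous results

Kreck and Su [KS] proved the following.

* $\mathcal T(X)$ is infinite for simply connected Kähler threefolds with $b_2=1$ and $b_3\neq0$, and for their products with copies of $\mathbb{CP}^1$.
* $\mathcal T(X)$ is infinite for a class of 8-manifolds with $b_3\ne0$ that includes $\mathrm{Kum}_2$.
* $\mathcal T(X)$ is finite for simply connected 8-manifolds with $b_3=0$ and, rationally, $H^4=\mathrm{Sym}^2H^2$ and $p_1\ne0$. This includes $K3^{[2]}$.

Hain [H] proved that $\mathcal T^h(X)$ is infinite for simply connected Kähler threefolds with $b_2>1$ and $b_3\neq0$. He also computed the kernel of $\mathcal T\to\mathcal T^h$ rationally for Kähler manifolds whose Pontryagin classes are multiples of powers of a single class of degree 2.

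The Teichmüller space of a hyperkähler manifold has infinitely many components if and only if its Torelli group is infinite ([V2, §3]; see also [L]). To my knowledge, finiteness had not been decided for any hyperkähler manifold of complex dimension greater than 4.

### New results

**Theorem A.** *Let $X$ be of type $K3^{[n]}$ with $n\ge3$, $\mathrm{Kum}_n$ with $n\ge2$, OG6 or OG10. Then $\mathcal T^h(X)$ is infinite. Hence $\mathcal T(X)$ is infinite, and the Teichmüller space of $X$ has infinitely many components. For $K3^{[n]}$ with $n\geq 3$,*
$$\operatorname{rk}\mathcal T(X)\ge\binom{n+12}{11}.$$

So $K3^{[2]}$ is the only known type of dimension at least 4 with finite Torelli group. The infiniteness results recalled above all use odd-degree cohomology, and $K3^{[n]}$, OG6 and OG10 have none rationally.

Theorem A follows from criteria that apply to arbitrary hyperkähler manifolds. Recall that $H^*(X;\mathbb C)$ is a module over the Looijenga–Lunts–Verbitsky algebra $\mathfrak g\cong\mathfrak{so}(b_2+2)$. It is the direct sum of the subring generated by $H^2$ and a submodule $N$. Let $V_\lambda$ be the irreducible $\mathfrak g$-module of highest weight $\lambda=(\lambda_0,\lambda_1,\dots)$.

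**Theorem B.** *Let $X$ be hyperkähler of complex dimension $2n\ge4$. Then $\mathcal T^h(X)$ is infinite in each of the following cases.*

1. *$b_3\neq0$.*
2. *$b_2\ge4$ and $h^{3,1}>h^{1,1}$.*
3. *$b_2\ge4$, every $V_\lambda\subset N$ has $\lambda_0+\lambda_1+|\lambda_2|\le n-1$, and some $V_\lambda\subset N$ has $\lambda_0+\lambda_1=n-1$.*

The next theorem removes the hypotheses on $b_2$ and on the Pontryagin classes from the Kähler results above.

**Theorem C.** *Let $X$ be a simply connected compact Kähler manifold of complex dimension $e\ge3$. The kernel of $\mathcal T(X)\to\mathcal T^h(X)$ has rank $b_3+b_7+b_{11}+\cdots$. In particular $\mathcal T(X)$ is infinite if some odd Betti number is nonzero, except possibly when $e\equiv1\pmod 4$ and $b_e$ is the only one.*

Write $H^*(X;\mathbb Q)=S/I$, where $S$ is free graded-commutative on a minimal set of generators. The nonzero homogeneous elements of $I$ are the *relations*.

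**Theorem D.** *Let $X$ be a closed simply connected smooth manifold of dimension $m\ge6$. Suppose $H^*(X;\mathbb Q)$ is concentrated in even degrees and has no relations in degrees $\le m/2+1$. Then $\mathcal T(X)$ is finite.*

For $m=8$ this asks only that $b_3=0$ and that $\mathrm{Sym}^2H^2\to H^4$ be injective, so it strengthens the finiteness theorem of [KS]. The bound $m/2+1$ cannot be replaced by $m/2$ (Example 3.1).

**Corollary E.** *A hyperkähler fourfold has finite Torelli group if and only if $b_3=0$. A hyperkähler sixfold with $b_2\ge4$ has finite Torelli group if and only if $b_3=b_5=0$ and $h^{3,1}=h^{1,1}$.*

**Method.** For a formal $m$-manifold, Sullivan's theory and Poincaré duality show that $\mathcal T^h(X)$ is infinite whenever the multiplication $\mathrm{Sym}^2_SI\to I^2$ has a kernel in degree $m+2$. We build an element of this kernel from a class in $H^{2n-2}$ killed by the symplectic form, by moving the symplectic class in an isotropic plane of $H^2$.

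## 2. Reduction to commutative algebra

### 2.1. Sullivan's theorem

Let $X$ be a closed simply connected smooth manifold of dimension $m\ge5$, with minimal model $\mathcal M$ and $H=H^*(X;\mathbb Q)$. A loop of self-maps based at the identity is a map $\gamma:S^1\times X\to X$. With $t$ the generator of $H^1(S^1)$, the formula $\gamma^*a=1\times a+t\times\theta_\gamma(a)$ defines a derivation $\theta_\gamma$ of $H$ of degree $-1$.

We use the following results of Sullivan [Su, Theorems 6.1, 10.3, 13.3]. See [H, §§5.1, 6] for an exposition, and [BL] for the Lie algebra in (S1).

**(S1)** The group of homotopy classes of self-equivalences acting trivially on $H^*(X;\mathbb Z)$ maps with finite kernel onto an arithmetic subgroup of a unipotent $\mathbb Q$-group with Lie algebra
$$\mathfrak u=\ker\big(H^0(\operatorname{Der}\mathcal M)\to\operatorname{Der}H\big).$$
It contains $\mathcal T^h(X)$ with finite index. Thus $\operatorname{rk}\mathcal T^h(X)=\dim\mathfrak u$.

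**(S2)** The kernel of $\mathcal T(X)\to\mathcal T^h(X)$ maps with finite kernel onto a full lattice in the quotient of $\bigoplus_{4i\le m}H^{4i-1}$ by the span of the vectors $(\theta_\gamma(p_i(X)))_i$.

### 2.2. André–Quillen homology

Let $\rho:(\Lambda Z,d)\to H$ be the bigraded model of Halperin and Stasheff [HS, §3]. It is a minimal Sullivan algebra with an extra *lower* grading $Z=\bigoplus_{w\ge0}Z_w$. The differential lowers this grading by one, and the homology is $H$, in lower degree $0$. We have $S=\Lambda Z_0$, and $d$ identifies $Z_1$ with a space of minimal generators of $I$. If $X$ is formal, this is its minimal model. The *internal degree* is the cohomological degree plus the lower degree. It is preserved by $d$.

Let $L=H\otimes_{\Lambda Z}\Omega_{\Lambda Z}$, where $\Omega$ denotes Kähler differentials. This is a complex of free $H$-modules $L_w=H\otimes Z_w$. Its differential is as follows, in both cases reduced modulo $I$:

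* for $z\in Z_1$, $\partial z$ is the total differential of the polynomial $dz$;
* for $z\in Z_w$ with $w\ge2$, $\partial z$ is the component of $dz$ in $S\otimes Z_{w-1}$.

Put $D_w(H)=H_w(L)$, and let $D_w(H)_j$ be its part of internal degree $j$. This is the André–Quillen homology of $H$ with coefficients in $H$. It does not depend on the choice of generators, and it commutes with extension of scalars.

It is well known that André–Quillen cohomology governs rational self-equivalences [SS, BL]. We need the Poincaré dual statement.

**Lemma 2.1.** *The part of $H^k(\operatorname{Der}\Lambda Z)$ that decreases lower degree by $w$ is dual to $D_w(H)_{m+w-k}$. If $X$ is formal, then*
$$\operatorname{rk}\mathcal T^h(X)=\sum_{w\ge1}\dim D_w(H)_{m+w}.\tag{1}$$

*Proof.* The module $\Omega_{\Lambda Z}$ is semifree, so $\rho$ induces a quasi-isomorphism
$$\operatorname{Der}\Lambda Z=\operatorname{Hom}_{\Lambda Z}(\Omega_{\Lambda Z},\Lambda Z)\longrightarrow\operatorname{Hom}_H(L,H)$$
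compatible with lower degrees. By Poincaré duality, composition with $\int_X$ identifies $H$-linear maps $L_w\to H$ of cohomological degree $k$ with linear forms on the part of $L_w$ of cohomological degree $m-k$. That part has internal degree $m+w-k$. This proves the first assertion.

Every class of $H$ is represented in $\Lambda Z_0$. So the components of $H^0(\operatorname{Der}\Lambda Z)$ with $w\ge1$ act trivially on $H$, while the component with $w=0$ is the space of degree-zero derivations of $H$. Now apply (S1). ∎

Compact Kähler manifolds are formal [DGMS; Su, §12], so (1) applies to them.

Let $\mathrm{Sym}^2_SI$ be the quotient of $I\otimes_SI$ by the elements $f\otimes g-(-1)^{|f||g|}g\otimes f$. Write $f\odot g$ for the class of $f\otimes g$. The next lemma is classical; for $D_2$ see [SV]. A similar kernel is the domain of the Bianchi–Massey tensor of [CN].

**Lemma 2.2.** *There are isomorphisms preserving internal degree*
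$$D_1(H)\cong\ker(I/I^2\to H\otimes Z_0),\qquad D_2(H)\cong\ker(\mathrm{Sym}^2_SI\to I^2),$$
*where the maps are the total differential and multiplication.*

*Proof.* Put $\Phi=S\otimes Z_1$, $\mathrm{Rel}=\ker(d:\Phi\twoheadrightarrow I)$ and $\mathrm{Kos}=d(S\otimes\Lambda^2Z_1)\subset I\Phi$. By exactness, $\mathrm{Rel}\cong(\Lambda Z)_2/d(\Lambda Z)_3$. Modulo $S\otimes\Lambda^2Z_1$, the image of $S\otimes Z_1\otimes Z_2$ under $d$ is $I\otimes Z_2$. Therefore $\mathrm{Rel}/\mathrm{Kos}\cong L_2/\partial L_3$.

The map from this module to $L_1=\Phi/I\Phi$ is induced by the inclusion $\mathrm{Rel}\subset\Phi$. Its cokernel is $I/I^2$, which gives $D_1$. Its kernel is $D_2=(\mathrm{Rel}\cap I\Phi)/\mathrm{Kos}$.

The surjection $I\Phi=I\otimes_S\Phi\to\mathrm{Sym}^2_SI$ has kernel $I\cdot\mathrm{Rel}+\mathrm{Kos}$. This equals $\mathrm{Kos}$, since $d(a)r=d(ar)$ for $a\in\Phi$ and $r\in\mathrm{Rel}$. Under the resulting isomorphism $I\Phi/\mathrm{Kos}\cong\mathrm{Sym}^2_SI$, the map $d$ becomes multiplication. ∎

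## 3. Proofs of Theorems C and D

**Proof of Theorem C.** By (S2), the rank formula follows once every derivation $\theta$ of degree $-1$ of $H^*(X;\mathbb R)$ is shown to vanish. This is Blanchard's classical argument (see [Me]).

Let $\omega$ be a Kähler class. Then $\theta(\omega)\in H^1=0$. If $a\in H^k$ is primitive, then $\omega^{e-k+1}a=0$, so $\omega^{e-k+1}\theta(a)=0$. Multiplication by $\omega^{e-k+1}$ is injective on $H^{k-1}$, so $\theta(a)=0$. By the Lefschetz decomposition, $\theta=0$.

For the last assertion, suppose $b_j\ne0$ with $j$ odd. By duality we may assume $j\le e$. If $j\equiv3\pmod4$ we are done. If $j\equiv1\pmod 4$ and $j<e$, then $b_{j+2}\ge b_j>0$ by hard Lefschetz. ∎

**Proof of Theorem D.** Let $r$ be the least degree of a relation. Then $r\geq4$ and $2r\ge m+4$. We first show that
$$D_w(H)_j=0\qquad\text{for } w\ge2,\ j\le m+w.\tag{2}$$

Define the *excess* of a bihomogeneous element as its internal degree minus twice its lower degree. Elements of $Z_0$ have excess at least 2. We claim that elements of $Z_w$ have excess at least $r-2$ for all $w\ge1$.

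This is clear for $w=1$. Let $w\ge2$ and $0\ne z\in Z_w$. Then $dz\neq0$, because cycles of positive lower degree are boundaries and hence decomposable. Each monomial of $dz$ has at least two factors, one of them in $Z_{\ge1}$. By induction $dz$ has excess at least $r$, so $z$ has excess at least $r-2$.

The complex $H\otimes_S\Lambda Z=H\otimes\Lambda Z_{\ge1}$ computes $\operatorname{Tor}^S(H,H)$. Its part $G$ of positive lower degree is a differential ideal, and $G/G^2=L/L_0$. For $w\ge2$ we obtain an exact sequence
$$\operatorname{Tor}^S_w(H,H)\to D_w(H)\to H_{w-1}(G^2).$$

We have $\operatorname{Tor}_2^S(H,H)\subset I\otimes_SI$, and $\operatorname{Tor}^S_w(H,H)=\operatorname{Tor}^S_{w-2}(I,I)$ for $w\ge3$. The $i$-th term of the minimal free resolution of $I$ lies in degrees $\ge r+2i$. So the left term lies in degrees $\ge2r+2w-4>m+w$.

The right term vanishes for $w=2$. For $w\ge3$, the excess bound places it in degrees
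$$\ge2(r-2)+2(w-1)\ge m+2w-2>m+w.$$
This proves (2).

Next we show that $X$ is formal. By [HS, §4] it has a model $(\Lambda Z,d+d_2+d_3+\cdots)$, where $d_w$ decreases lower degree by $w$. The first nonzero $d_w$ is a cocycle of degree 1 in $\operatorname{Der}(\Lambda Z,d)$. By Lemma 2.1 and (2), $d_w=[d,\eta]$ for a derivation $\eta$ that decreases lower degree by $w-1$. Conjugation by $e^\eta$ removes $d_w$ and changes only later terms. We iterate this. Each generator is moved by only finitely many of these automorphisms, so the process converges and $X$ is formal.

Finally, $D_1(H)_{m+1}=0$ because all internal degrees are even. So $\mathcal T^h(X)$ is finite by (1) and (2), and $\mathcal T(X)$ is finite by (S2). ∎

**Example 3.1.** *Every closed simply connected 6-manifold with $b_2\ge7$ has infinite Torelli group.* Such a manifold is formal [NM]. Put $b=b_2$ and $Q=\ker(\mathrm{Sym}^2H^2\to H^4)$, so that $\dim Q\ge\binom b2$. By Lemma 2.2, $D_2(H)_8=\ker(\mathrm{Sym}^2Q\to\mathrm{Sym}^4H^2)$. Its dimension is at least
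$$\binom{\binom b2+1}{2}-\binom{b+3}4=\frac{b(b^3-6b^2-b-6)}{12}>0,$$
so (1) gives the claim. The blow-up of $\mathbb{CP}^3$ in six points is an example with even cohomology and no relations in degrees $\le3=m/2$.

## 4. The basic syzygy

From now on coefficients are complex. Let $R=\mathbb C[x,y]$ with $x,y$ of degree 2, and let $\mathfrak a=(x,y)^{n+1}$ with $n\ge2$.

**Proposition 4.1.** *Let $H$ be a connected finite-dimensional graded-commutative algebra with $H^1=0$. Suppose $H=A\oplus J$, where $A=R/\mathfrak a$ is a graded subalgebra and $J$ is a graded ideal. Suppose $u_0,\dots,u_n\in J$ have degree $2n-2$ and satisfy*
$$xu_i=yu_{i-1}\qquad(0\le i\le n+1),$$
*where $u_{-1}=u_{n+1}=0$. If some $u_i$ is not in the square $J^2$ of the ideal $J$, then $D_2(H)_{4n+2}\neq0$.*

*Proof.* Choose minimal generators of $H$ consisting of $x$, $y$ and elements $z_j\in J$. Let $\mathfrak z\subset S$ be the ideal generated by the $z_j$. Then $S=R\oplus\mathfrak z$, the ideal $\mathfrak z$ maps onto $J$, and $I=\mathfrak a\oplus(I\cap\mathfrak z)$.

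*The element.* Choose homogeneous lifts $\tilde u_i\in\mathfrak z$ of the $u_i$, with $\tilde u_{-1}=\tilde u_{n+1}=0$. For $0\le i\le n+1$ put
$$f_i=x\tilde u_i-y\tilde u_{i-1}\in I\cap\mathfrak z,\qquad g_i=x^iy^{n+1-i}\in\mathfrak a.$$
The sum $\sum g_if_i$ telescopes to zero in $S$. So
$$\xi=\sum_{i=0}^{n+1}g_i\odot f_i\tag{3}$$
lies in $\ker(\mathrm{Sym}^2_SI\to I^2)$. Its degree is $(2n+2)+2n=4n+2$. By Lemma 2.2 it remains to show that $\xi\ne0$.

*A map that detects it.* The $R$-module $P=\mathfrak z/\mathfrak z^2$ is free. Let $K\subset P$ be the image of $I\cap\mathfrak z$, so that $P/K=J/J^2$. For $f\in S$, write its class in $S/\mathfrak z^2=R\oplus P$ as $f'+f''$. If $f\in I$, then $f'\in\mathfrak a$ and $f''\in K$. For $f,g\in I$ define
$$\beta(f,g)=f'\otimes g''+g'\otimes f''\in\mathfrak a\otimes_RK.$$

The form $\beta$ is $R$-bilinear. It is graded symmetric, because it is symmetric and vanishes when $f$ and $g$ both have odd degree. For $s\in\mathfrak z$ we have
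$$\beta(fs,g)=g'\otimes f's'',\qquad\beta(f,sg)=f'\otimes g's''.$$
Both expressions vanish unless $f'$ and $g'$ are both nonzero, and that forces $|f|+|g|\ge4n+4$. Hence $\beta$ induces a linear map on the degree $4n+2$ part of $\mathrm{Sym}^2_SI$. It sends $\xi$ to $\sum g_i\otimes f_i''$.

*Nonvanishing.* The $R$-module $\mathfrak a$ is presented by the generators $g_i$ and the relations $xg_i=yg_{i+1}$ for $0\le i\le n$. Suppose $\sum g_i\otimes f_i''=0$. By right exactness of the tensor product, there are $k_0,\dots,k_n\in K$ with
$$f_i''=xk_i-yk_{i-1}\qquad(k_{-1}=k_{n+1}=0).$$
The elements $c_i=\tilde u_i''-k_i\in P$ then satisfy $xc_i=yc_{i-1}$ and $c_{-1}=0$. Since $P$ is free, induction gives $c_i=0$ for all $i$. So every $\tilde u_i''$ lies in $K$, which means that every $u_i$ lies in $J^2$. This contradicts the hypothesis. ∎

## 5. Proof of Theorem B

Let $X$ be hyperkähler of complex dimension $2n\geq 4$, so that $m=4n$. Put $H=H^*(X;\mathbb C)$, and let $V=H^2$ with the Beauville–Bogomolov form. Let $x\in H^{2,0}$ be the symplectic class. We use the following standard facts [V1; LL, §4; GKLR, §2].

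* $H^{*,0}=\mathbb C[x]/(x^{n+1})$, and $x^{n-p}:H^{p,q}\to H^{2n-p,q}$ is an isomorphism for $p\le n$.
* $\mathrm{Sym}^jV\to H^{2j}$ is injective for $j\le n$.
* $\mathfrak g$ is the orthogonal Lie algebra of the sum of $V$ and a hyperbolic plane. It contains the operators of multiplication by $V$. The Cartan element $h_0$ of the hyperbolic plane acts on $H^j$ by $j/2-n$.
* The subalgebra $\mathfrak{so}(V)\subset\mathfrak g$ acts on $H$ by degree-preserving derivations, extending its standard action on $V$. It contains the operator $h_1$ that acts on $H^{p,q}$ by $(p-q)/2$.

By (1), it suffices in each case to show that $D_1(H)_{4n+1}$ or $D_2(H)_{4n+2}$ is nonzero.

### 5.1. Case 1

Since $H^{3,0}=0$ and $b_3\neq0$, there is a nonzero $v\in H^{2,1}$. Then $x^{n-2}v\ne0$, and $x^{n-1}v\in H^{2n,1}\cong H^{0,1}=0$. Choose a linear form $\varphi$ on $H^{2n-2,1}$ with $\varphi(x^{n-2}v)=1$.

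Let $\Lambda(x,v)$ be the free graded-commutative algebra on $x$ and $v$, and put $\mathfrak b=(x^{n+1},x^{n-1}v)$. Define $\psi:H\to\Lambda(x,v)/\mathfrak b$ by $\psi(x^j)=x^j$ on $H^{*,0}$, by
$$\psi(a)=\varphi(x^{n-2-j}a)\,x^jv\qquad(a\in H^{2j+2,1},\ 0\le j\le n-2),$$
and by zero on all other Hodge summands. This map is $\mathbb C[x]$-linear and kills $H^{*,\ge2}$. Since $v^2=0$, it is an algebra homomorphism.

Choose minimal generators of $H$ consisting of $x$, $v$ and elements of $\ker\psi$. Setting the latter to zero gives a map $S\to\Lambda(x,v)$ that carries $I$ into $\mathfrak b$. It therefore carries $I^2$ into $\mathfrak b^2=(x^{2n+2},x^{2n}v)$.

So the element $f=x^{2n-1}v\in I$, of degree $4n+1$, is not in $I^2$. Its partial derivatives $x^{2n-1}$ and $(2n-1)x^{2n-2}v$ lie in $I$, because $n\ge2$. By Lemma 2.2, $D_1(H)_{4n+1}\ne0$.

### 5.2. An isotropic plane

Assume $b_2\ge4$. Choose a hyperbolic pair $y,y^*\in H^{1,1}$, and let $x^*\in H^{0,2}$ be dual to $x$. The plane $U=\langle x,y\rangle$ is isotropic.

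Embed $\mathfrak{gl}(U)$ in $\mathfrak{so}(V)$ by letting it act dually on $\langle x^*,y^*\rangle$ and trivially on $\langle x,y,x^*,y^*\rangle^\perp$. It has a basis $h_1,h_2,E,F$, acting on the pair $(x,y)$ by
$$h_1:(x,0),\qquad h_2:(0,y),\qquad E:(y,0),\qquad F:(0,x).$$
Here $h_1$ is the Hodge operator above, and $[h_2,E]=E$. The element $h_2$ is conjugate to $h_1$ under $\mathrm{Spin}(V)$. So it acts semisimply on $H^j$, with eigenvalues of absolute value at most $j/2$. In particular each $H^j$ is a semisimple $\mathfrak{gl}(U)$-module.

**Lemma 5.1.** *The subalgebra $A\subset H$ generated by $x$ and $y$ is $R/\mathfrak a$. It has a unique graded $\mathfrak{gl}(U)$-stable complement $J$. This complement is an ideal contained in $H^{*,\ge1}$.*

*Proof.* For all $t\in\mathbb C$ we have $(x+ty)^{n+1}=e^{tE}(x^{n+1})=0$. So $\mathfrak a$ vanishes in $H$.

The projection $\pi:H\to H^{*,0}$ is an algebra homomorphism. Hence
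$$J=\{a\in H:\ \pi(e^{tF}a)=0\text{ for all }t\in\mathbb C\}$$
is a graded ideal contained in $H^{*,\ge1}$. If $p$ is a nonzero binary form of degree $j\le n$, then $\pi(e^{tF}p(x,y))=p(1,t)x^j$ is not identically zero. Thus $A=R/\mathfrak a$ and $A\cap J=0$.

Let $C$ be any graded $\mathfrak{gl}(U)$-stable complement of $A$; one exists by semisimplicity. Being stable under $h_1$, it is the sum of its Hodge components. Since $H^{*,0}\subset A$, we get $\pi(C)=0$. Since $C$ is stable under $F$, it lies in $J$. As $A\cap J=0$, it equals $J$. ∎

**Lemma 5.2.** *Suppose $u\in H^{2n-2}$ satisfies $xu=0$, $u\notin J^2$ and $h_2u=cu$ with $c\ge0$. Then $D_2(H)_{4n+2}$ is a nonzero $\mathfrak{so}(V)$-module on which $h_2$ has the eigenvalue $n+1+c$.*

*Proof.* Write $e^{-tE}u=\sum u_it^i$. Then $h_2u_i=(c+i)u_i$. The eigenvalues of $h_2$ on $H^{2n-2}$ are at most $n-1$, so $u_i=0$ for $i\ge n$.

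Applying $e^{-tE}$ to $xu=0$ gives $(x-ty)\sum u_it^i=0$, that is, $xu_i=yu_{i-1}$. The $A$-components of the $u_i$ satisfy the same equations. Multiplication by $x$ is injective on $A$ in degree $2n-2$, so these components vanish by induction. Thus all $u_i$ lie in $J$, and Proposition 4.1 applies.

For the eigenvalue, take $Z_0\subset H$ to be a graded $\mathfrak{so}(V)$-stable space of minimal generators. Then $\mathfrak{so}(V)$ acts on $S$, on $I$ and on $\ker(\mathrm{Sym}_S^2I\to I^2)$. Write $Z_0=U\oplus Z'$ with $Z'$ graded and $\mathfrak{gl}(U)$-stable. Since $Z'\cap A=0$, the space $Z'$ extends to a graded stable complement of $A$. So $Z'\subset J$ by Lemma 5.1.

We may therefore use these generators in Proposition 4.1, and choose the lifts so that $h_2\tilde u_i=(c+i)\tilde u_i$. The nonzero element $\xi$ of (3) then has eigenvalue $n+1+c$. ∎

### 5.3. Case 2

The map $x:H^{2n-3,1}\to H^{2n-1,1}$ goes from a space of dimension $h^{3,1}$ to one of dimension $h^{1,1}$. So it has a nonzero kernel, and this kernel is stable under $h_2$.

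Choose an $h_2$-eigenvector $u$ in the kernel. After exchanging $y$ and $y^*$ if necessary, its eigenvalue is nonnegative. By Lemma 5.1, $J^2\subset H^{*,\ge2}$, so $u\notin J^2$. Lemma 5.2 applies.

### 5.4. Case 3

Extend $h_0,h_1,h_2$ to a standard basis of a Cartan subalgebra of $\mathfrak g$. Every weight $(a_0,a_1,\dots)$ of $V_\lambda$ lies in the convex hull of the Weyl orbit of $\lambda$. Hence
$$|a_i|\le\lambda_0,\qquad|a_0|+|a_1|+|a_2|\le\lambda_0+\lambda_1+|\lambda_2|.\tag{4}$$

Consider $\ell=n+h_0-h_1-h_2$. On $H^j$ it equals $j/2-h_1-h_2$, so it is a derivation commuting with $\mathfrak{gl}(U)$. On $V$ its eigenvalues lie in $\{0,1,2\}$ and its kernel is $U$. So on the subring generated by $V$ its eigenvalues are nonnegative integers and its kernel is $A$. On $N$ its eigenvalues are at least 1, by (4) and the hypothesis.

By the uniqueness in Lemma 5.1, $J$ is the sum of the eigenspaces of $\ell$ with eigenvalue at least 1. So all eigenvalues of $\ell$ on $J^2$ are at least 2.

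Take $V_\lambda\subset N$ with $\lambda_0+\lambda_1=n-1$. The hypothesis forces $\lambda_2=0$, so $\lambda$ has integer entries. If $\lambda_1$ were 0, then $V_\lambda$ would meet $H^{2(n-\lambda_0)}=H^2$, whereas $N\cap H^2=0$. So $\lambda_1\ge1$.

The extremal weight $(0,\lambda_0,\lambda_1,0,\dots)$ pairs positively with the root $(1,0,1,0,\dots)$. Subtracting this root shows that $(-1,\lambda_0,\lambda_1-1,0,\dots)$ is a weight of $V_\lambda$. Let $u\in V_\lambda$ be a nonzero vector of that weight. Then:

* $u\in H^{2n-2}$, and its $h_2$-eigenvalue is $\lambda_1-1\ge0$;
* $xu\in V_\lambda$ has $h_1$-eigenvalue $\lambda_0+1$, so $xu=0$ by (4);
* $\ell u=(n-\lambda_0-\lambda_1)u=u$, so $u\notin J^2$.

Lemma 5.2 applies. This completes the proof of Theorem B. ∎

## 6. Proofs of Theorem A and Corollary E

**Proof of Theorem A.** We check that each type falls under Theorem B.

*Type $K3^{[n]}$.* Here $b_2=23$. By the Göttsche–Soergel formula [GS], the series $\sum h^{p,q}(K3^{[n]})a^pb^qt^n$ is the inverse of
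$$\prod_{k\ge1}\big(1-(ab)^{k-1}t^k\big)\big(1-a^{k+1}b^{k-1}t^k\big)\big(1-(ab)^kt^k\big)^{20}\big(1-a^{k-1}b^{k+1}t^k\big)\big(1-(ab)^{k+1}t^k\big).$$
The coefficient of $b^1$ in that series is
$$\frac{20at+(a+a^3)t^2}{(1-t)(1-a^2t)}.$$
Thus $h^{1,1}=21$ and $h^{3,1}=22$ for $n\ge3$, and case 2 applies. (For $n=2$ both numbers are 21.)

*Type $\mathrm{Kum}_n$.* Here $b_3=8$ [GS], so case 1 applies.

*Type OG6.* Here $b_2=8$, $h^{1,1}=6$ and $h^{3,1}=12$ [MRS], so case 2 applies.

*Type OG10.* Here $n=5$, $b_2=24$ and $N=V_{(2,2,0,\dots)}$ [GKLR, §1.1], so case 3 applies.

The statement about Teichmüller space follows from [V2, Theorem 3.1]: the Torelli group permutes the components with finite stabilizers.

It remains to prove the rank bound for $K3^{[n]}$. Here $\mathfrak{so}(V)$ has type $B_{11}$, and the weights that occur have integer entries because the cohomology is even. By Lemma 5.2, $D_2(H)_{4n+2}$ has an irreducible summand whose highest weight $\kappa$ has first coordinate at least $n+1$.

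Let $\nu\in\mathbb Z_{\ge0}^{11}$ have coordinate sum at most $n+1$. The partial sums of its decreasing rearrangement are at most those of $\kappa$. In type $B$ this is the dominance order, so $\nu$ is a weight of that summand. There are $\binom{n+12}{11}$ such vectors $\nu$, and (1) gives the bound. ∎

**Proof of Corollary E.** The conditions are necessary by Theorem C and case 2 of Theorem B. Here we use that $h^{3,1}\ge h^{1,1}$, since multiplication by $x$ is injective on $H^{1,1}$.

A fourfold with $b_3=0$ has even cohomology, and $\mathrm{Sym}^2V\to H^4$ is injective. So Theorem D applies.

Let $X$ be a sixfold satisfying the conditions. Its cohomology is even, so by Theorem D it suffices to exclude relations in degrees at most 6. Write $H^4=\mathrm{Sym}^2V\oplus W$ with $W=N\cap H^4$. There are no relations in degree 4, and we must show that
$$\mathrm{Sym}^3V\oplus(V\otimes W)\to H^6$$
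is injective. The first summand injects into the subring generated by $V$, and the second maps into $N$. So it is enough to treat $V\otimes W$.

Since $h^{3,1}=h^{1,1}$, we have $H^{3,1}=xH^{1,1}$. Thus $H^{4,0}$, $H^{3,1}$ and their conjugates lie in $\mathrm{Sym}^2V$, and $h_1$ kills $W$. The element $h_1$ lies in no proper ideal of $\mathfrak{so}(V)$, so $W$ is a trivial $\mathfrak{so}(V)$-module.

The kernel of $V\otimes W\to H^6$ is a submodule and $V$ is irreducible. So the kernel has the form $V\otimes W'$ with $W'\subset W$. Multiplication by a Kähler class is injective on $H^4$, so $W'=0$. ∎
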